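\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\rho}{\varrho}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LocExt}{\mathrm{LocExt}}

\title{An elementary proof of the sharp $L\log L$ condition\\ for Galton--Watson processes with countable types}
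\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andr\'e and Duchamps found the exact condition for the additive martingale of a supercritical, positive recurrent Galton--Watson process with countably many types to have a non-degenerate limit. We give a short proof of their theorem, including its statements on local extinction and on the null recurrent case. It uses no size-biased tree: one direction is a second moment bound for a pruned population, and the other is Fatou's lemma. The same bound shows that the type distribution converges almost surely under positive recurrence alone, which they had left open.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

By the theorem of \citet{KS66}, a supercritical Galton--Watson process with finitely many types grows like its mean exactly when its offspring laws have an $L\log L$ moment. With countably many types, a lineage may spend long periods among types with very different reproduction, and the right condition is less clear. \citet{AD25} identified it, assuming only that the mean matrix is positive recurrent: it is a logarithmic moment for one excursion of an associated Markov chain.

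Their proof builds a size-biased forest and compares its law with the original one. To identify the event on which the limit vanishes, it also calls on a separate theorem about the type distribution. Our purpose is to remove both ingredients. We add up the weights of the litters along each ancestral line, and cut the line when the total exceeds a constant $K$. Without any moment hypothesis, what is left of a family has second moment at most $K$ times its initial weight (Lemma~\ref{lem:pruning}). Apart from this bound, only first moments are computed.

The rest of this section describes the model and states the results. Section~\ref{sec:examples} contains two examples. Section~\ref{sec:ks} proves the theorem of Andr\'e and Duchamps (Theorem~\ref{thm:ks}). Section~\ref{sec:types} uses the same bound to prove almost sure convergence of the types (Theorem~\ref{thm:types}). The proof of Theorem~\ref{thm:ks} uses nothing from Sections~\ref{sec:examples} and~\ref{sec:types}.

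\subsection*{Notation}
Our notation mostly follows \citet{AD25}. The set of types $\X$ is countable and $\mathbb N=\{0,1,2,\dots\}$. For nonnegative vectors indexed by $\X$ we put $\langle a,b\rangle=\sum_x a_xb_x$. The vector $e_y$ has a one at coordinate $y$ and zeros elsewhere.

\subsection*{The model}
An individual of type $x$ has a random vector of children distributed as $L^{(x)}\in\mathbb N^{\X}$, whose coordinate $L^{(x)}_y$ counts the children of type $y$. Individuals reproduce independently, and may have infinitely many children in total. We write $Z_y(n)$ for the number of individuals of type $y$ in generation $n$, and $\F_n$ for the $\sigma$-algebra generated by the typed genealogy up to that generation. The mean matrix is $M_{xy}=\EE[L^{(x)}_y]$. The following is in force throughout.

\begin{assumption}\label{ass}
The powers of $M$ have finite entries, and $M$ is irreducible and aperiodic. Its Perron value $\rho=\lim_n (M^n_{xx})^{1/n}$ lies in $(1,\infty)$, and $M$ is recurrent, that is, $\sum_n\rho^{-n}M^n_{xx}=\infty$.
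\end{assumption}

Neither $\rho$ nor recurrence depends on $x$. The objects in the statements below come from the classical theory of \citet{VJ67}; see \citet[Theorem~7.1.3]{Kit98}.

\begin{prop}[Perron--Frobenius theory]\label{prop:pf}
The matrix $M$ has positive left and right eigenvectors $\tilde h$ and $h$ for the eigenvalue $\rho$, unique up to scaling. Either $\langle\tilde h,h\rangle=\infty$ and $\rho^{-n}M^n_{xy}\to0$ for all $x,y$ (\emph{null recurrence}), or they can be normalized by $\langle \tilde h,h\rangle=1$, and then $\rho^{-n}M^n_{xy}\to h_x\tilde h_y$ for all $x,y$ (\emph{positive recurrence}).
\end{prop}

We adopt this normalization in the positive recurrent case. The initial population $Z(0)$ is deterministic, possibly infinite, and satisfies $0<\langle Z(0),h\rangle<\infty$. The \emph{additive martingale}
\[
W_n\ \coloneqq\ \rho^{-n}\langle Z(n),h\rangle
\]
is nonnegative, so it has a finite almost sure limit $W$, and $\EE[W]\leq W_0$.

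\subsection*{Related works}
The spinal change of measure of \citet{LPP95} was extended to finitely many types by \citet{KLPP97}, and to general type spaces by \citet{Ath00}, \citet{BK04} and \citet{Olo09}. It is also the method of \citet{AD25} and, for varying environments, of \citet{Iye26}. Biggins and Kyprianou obtain from it general criteria for $\EE[W]=W_0$ and for $W=0$, in terms of a series along the spine and of the size of its terms. The criteria in Propositions~\ref{prop:suff} and~\ref{prop:nec} are of that kind, and our contribution there is the direct proof. One could also pass to the process of first returns to a fixed type and use the criterion for branching random walks, but this moves the difficulty into that criterion, whose short proof \citep{Lyo97} is again spinal.

Truncation is an older method. \citet{AH76}, and recently \citet{BBC25}, compare each litter with a deterministic threshold. They prove strong laws under uniform or weighted ergodicity assumptions on the mean semigroup. Second moments restricted to well-behaved ancestral lines are also a familiar tool, used for instance by \citet{AS14} and \citet{LS20}, and by \citet{Ber17} for multiplicative chaos. Our pruning belongs to this family. Its advantage is that the quantity we stop is the same one that appears in the second moment, so no further estimate is needed.

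For countable types, convergence of the type distribution goes back to \citet{Moy67} under a second moment assumption. \citet[Theorem~6]{AD25} prove it in probability in general, and almost surely under a variance or an entropy-type condition.

Two steps below are taken from \citet{AD25}, and are proved again in full. One is the Borel--Cantelli analysis of the spinal chain (Lemma~\ref{lem:spine}). The other is the reduction of Theorem~\ref{thm:types} to a lower bound for each type.

\subsection*{Main results}
The condition is expressed through a random sequence $X_0,(X_1,Y_1),(X_2,Y_2),\dots$ It starts from $\PP(X_0=y)=Z_y(0)h_y/W_0$. We write $\PP_y$ and $\EE_y$ when $Z(0)=e_y$, in which case $X_0=y$. Given the past and $X_{n-1}=x$, the pair $(X_n,Y_n)$ has the law of $(X_1,Y_1)$ under $\PP_x$, namely
\begin{equation}\label{eq:step}
\EE_x\big[F(X_1,Y_1)\big]\ =\ \frac1{\rho h_x}\,\EE\Big[\sum_{y\in\X}L^{(x)}_yh_y\,F\big(y,\langle L^{(x)},h\rangle\big)\Big]
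\end{equation}
for measurable $F\geq0$. In other words, $X$ is the \emph{spinal chain} with transition probabilities $p_{xy}=M_{xy}h_y/(\rho h_x)$, and a step from $x$ to $y$ carries an independent copy of $\langle L^{(x)},h\rangle$ biased by $L^{(x)}_y$. Each $Y_n$ is almost surely finite.

Since $\PP_x(X_n=y)=\rho^{-n}M^n_{xy}h_y/h_x$, the chain $X$ is irreducible and recurrent. It has the invariant measure $\pi_x\coloneqq\tilde h_xh_x$, and is positive recurrent exactly when $M$ is.

Fix any type $x$ and let $T_1\coloneqq\inf\{k\geq1:X_k=x\}$. The two moment conditions are
\begin{gather}
\sum_{z\in\X}\tilde h_z\,\EE\Big[\langle L^{(z)},h\rangle\log_+\langle L^{(z)},h\rangle\Big]\ <\ \infty,\tag{A}\label{A}\\
\EE_x\bigg[\log_+\Big(\sum_{k=1}^{T_1}\rho^{-k}Y_k\Big)\bigg]\ <\ \infty.\tag{B}\label{B}
\end{gather}
Local extinction is the event $\LocExt\coloneqq\{Z_y(n)\to0\text{ for every }y\in\X\}$.

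\begin{theorem}[{\citealp[Theorem~2]{AD25}}]\label{thm:ks}
Consider the three properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\EE[W]=\langle Z(0),h\rangle$;
\item $\PP(W>0)>0$;
\item the events $\{W=0\}$ and $\LocExt$ coincide almost surely.
\end{enumerate}
Either of the conditions \eqref{A} and \eqref{B} implies all three. When $M$ is positive recurrent, each of the three is equivalent to \eqref{B}.
\end{theorem}

For the second result, put $\|v\|_h\coloneqq\sum_y|v_y|h_y$.

\begin{theorem}[Almost sure convergence of the types]\label{thm:types}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M$ is null recurrent, then $\rho^{-n}\EE[Z_y(n)]\to0$ for every $y\in\X$.
\item If $M$ is positive recurrent, then $\|\rho^{-n}Z(n)-W\tilde h\|_h\to0$ almost surely. This convergence also holds in $L^1$ if and only if $\PP(W>0)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
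Theorem~\ref{thm:types} removes the additional hypotheses from \citet[Theorem~6(iii)]{AD25}, and so settles the question in their Remark~7. In their proof of Theorem~\ref{thm:ks}, the inclusion $\LocExt\subset\{W=0\}$ is deduced from the convergence of the types, which is established under positive recurrence. Here it follows directly from the recurrence of $X$, so one argument covers both recurrent cases.
\end{remark}

\section{Examples and counter-examples}\label{sec:examples}

\subsection*{With a single type, \eqref{B} is the classical condition}
If $\X$ is a single point and $h=1$, then $T_1=1$ and $Y_1$ is the size-biased version of the offspring number $L$. Condition~\eqref{B} becomes $\EE[L\log_+L]<\infty$, and Section~\ref{sec:ks} specializes to a proof of the one-type Kesten--Stigum theorem.

\subsection*{Condition \eqref{B} is not necessary in the null recurrent case}
\citet[Section~2]{AD25} expected this but had no example. Let $\Lambda$ be an $\mathbb N$-valued variable with mean $2$ and $\PP(\Lambda=k)=c/(k\log k)^2$ for large $k$, where $c>0$. Take $\X=\mathbb Z$. An individual of type $0$ has a number of children distributed as $\Lambda$, and all other individuals have two children. Each child of a type-$z$ parent independently picks a uniform type in $\{z-1,z,z+1\}$. Then $\rho=2$, $h=\tilde h=1$, and $X$ is a lazy simple random walk, which is null recurrent.

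We have $Y_n=2$ unless $X_{n-1}=0$, and $\PP_0(Y_1>t)=\frac12\EE[\Lambda\ind_{\{\Lambda>t\}}]\sim c/(2\log t)$. Thus $\EE_0[\log_+Y_1]=\infty$ and \eqref{A} fails. Condition~\eqref{B} fails for every $x$, because with positive probability the walk goes straight from $x$ to $0$, and then $Y_{|x|+1}$ appears in the sum. However, for every $y$ and $n\geq2$,
\[
\PP_y\big(Y_n>2^{n/2}\big)\ =\ \PP_y(X_{n-1}=0)\,\PP_0\big(Y_1>2^{n/2}\big)\ =\ O(n^{-3/2}).
\]
By the Borel--Cantelli lemma, $\sum_n2^{-n}Y_n<\infty$ almost surely. Proposition~\ref{prop:suff} below then gives all three properties of Theorem~\ref{thm:ks}.

\section{Proof of Theorem~\ref{thm:ks}}\label{sec:ks}

For an individual $u$ in generation $|u|=n$, let $x^u$ be its type and $u_0,\dots,u_n=u$ its ancestral line. Define the weight of $u$, the weight of its litter, and the total weight of the litters of its strict ancestors:
\[
w_u\coloneqq\rho^{-n}h_{x^u},\qquad
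\ell_u\coloneqq\sum_{v\text{ child of }u}w_v,\qquad
s_u\coloneqq\ell_{u_0}+\dots+\ell_{u_{n-1}}.
\]
Then $W_n=\sum_{|u|=n}w_u$. Given $\F_n$, the variables $(\ell_u)_{|u|=n}$ are independent with means $w_u$. For the spinal chain, put
\[
\xi_k\coloneqq\rho^{-k}Y_k,\qquad S_n\coloneqq\xi_1+\dots+\xi_n,\qquad S\coloneqq\sum_{k\geq1}\xi_k.
\]

The \emph{history} of $u$ is $H_u\coloneqq(x^{u_0},\dots,x^{u_n};\ell_{u_0},\dots,\ell_{u_{n-1}})$, which is $\F_n$-measurable. Its spinal counterpart is $H_n\coloneqq(X_0,\dots,X_n;\xi_1,\dots,\xi_n)$. Definition~\eqref{eq:step} says that
\[
\EE\Big[\sum_{v\text{ child of }u}w_vF(x^v,\ell_u)\ \Big|\ \F_n\Big]\ =\ w_u\,\EE_{x^u}\big[F(X_1,\rho^{-n-1}Y_1)\big].
\]
Induction on $n$ gives the usual many-to-one formula: for measurable $F\geq0$,
\begin{equation}\label{eq:mto}
\EE\Big[\sum_{|u|=n}w_uF(H_u)\Big]\ =\ W_0\,\EE\big[F(H_n)\big].
\end{equation}

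We shall use the following consequence twice. Let $D_n$ be measurable sets of histories, and let $\Gamma$ be an event on which $H_u\in D_{|u|}$ for every individual $u$. Then $W_n\ind_\Gamma\leq\sum_{|u|=n}w_u\ind_{\{H_u\in D_n\}}$, so \eqref{eq:mto} and Fatou's lemma give
\begin{equation}\label{eq:fatou}
\EE[W\ind_\Gamma]\ \leq\ W_0\,\liminf_{n\to\infty}\PP(H_n\in D_n).
\end{equation}

\begin{lem}[Pruning]\label{lem:pruning}
Let $K>0$ and $V_n\coloneqq\sum_{|u|=n}w_u\ind_{\{s_u\leq K\}}$. For all $y\in\X$ and $n\geq1$,
\[
\EE_y[V_n]\ =\ h_y\,\PP_y(S_n\leq K)\qquad\text{and}\qquad\EE_y[V_n^2]\ \leq\ Kh_y.
\]
\end{lem}

\begin{proof}
The first identity is \eqref{eq:mto}. Grouping siblings, we have
\[
V_{n+1}\ =\ \sum_{|u|=n}\ell_u\ind_{\{s_u+\ell_u\leq K\}}.
\]
Given $\F_n$, these terms are independent, and the term of $u$ has mean at most $w_u\ind_{\{s_u\leq K\}}$. Expand $V_{n+1}^2$. The off-diagonal products have total conditional mean at most $V_n^2$, and there are none when $n=0$. For the diagonal, write $\ell_u^2=\sum_{v\text{ child of }u}w_v\ell_u$ and use \eqref{eq:mto}:
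\[
\EE_y\Big[\sum_{|u|=n}\ell_u^2\ind_{\{s_u+\ell_u\leq K\}}\Big]
=\EE_y\Big[\sum_{|v|=n+1}w_v\,\ell_{v_n}\ind_{\{s_v\leq K\}}\Big]
=h_y\,\EE_y\big[\xi_{n+1}\ind_{\{S_{n+1}\leq K\}}\big].
\]
By induction,
\[
\EE_y[V_n^2]\ \leq\ h_y\,\EE_y\Big[\sum_{k=1}^n\xi_k\ind_{\{S_k\leq K\}}\Big].
\]
The sum equals $S_m$ for the largest $m\in\{0,\dots,n\}$ with $S_m\leq K$, so it is at most $K$.
\end{proof}

\begin{prop}\label{prop:suff}
If $\PP_y(S<\infty)=1$ for every $y\in\X$, then \textup{(i)}, \textup{(ii)} and \textup{(iii)} hold.
\end{prop}

\begin{proof}
Work first under $\PP_y$. The variables $(V_n-W)_+$ tend to $0$ almost surely, because $V_n\leq W_n$. They are bounded in $L^2$ by Lemma~\ref{lem:pruning}, so they tend to $0$ in $L^1$. Hence
\[
\EE_y[W]\ \geq\ \lim_{n\to\infty}\EE_y[V_n]\ =\ h_y\,\PP_y(S\leq K),
\]
and letting $K\to\infty$ gives $\EE_y[W]\geq h_y$. For a general initial population, $W$ is at least the sum of the limits attached to the initial individuals. Thus $\EE[W]\geq\sum_yZ_y(0)h_y=W_0$, which proves (i) and (ii).

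Outside $\LocExt$, some type $y$ is present in infinitely many generations $n$. For each of them, the branching property gives $\PP(W>0\mid\F_n)\geq\PP_y(W>0)>0$. By L\'evy's zero--one law, the left side tends to $\ind_{\{W>0\}}$. So $W>0$ almost surely outside $\LocExt$.

Conversely, on $\Gamma_m\coloneqq\{Z_x(k)=0\text{ for all }k\geq m\}$, no ancestral line visits $x$ at a time $k\geq m$. By \eqref{eq:fatou} and recurrence,
\[
\EE[W\ind_{\Gamma_m}]\ \leq\ W_0\,\PP(X_k\neq x\text{ for all }k\geq m)\ =\ 0.
\]
Since $\LocExt\subset\bigcup_m\Gamma_m$, this proves (iii).
\end{proof}

\begin{prop}\label{prop:nec}
If $\sup_k\xi_k=\infty$ almost surely, then \textup{(i)}, \textup{(ii)} and \textup{(iii)} all fail.
\end{prop}

\begin{proof}
On $\{\sup_nW_n\leq K\}$, every litter has weight at most $K$. By \eqref{eq:fatou},
\[
\EE\big[W\ind_{\{\sup_nW_n\leq K\}}\big]\ \leq\ W_0\,\PP\big(\sup\nolimits_k\xi_k\leq K\big)\ =\ 0.
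\]
The convergent sequence $(W_n)$ is almost surely bounded, so $W=0$ almost surely. Thus (i) and (ii) fail.

To rule out (iii), it remains to see that $\PP(\LocExt)<1$. Take an initial individual, of type $y$ say, and choose $d$ with $M^d_{yy}>1$, which is possible as $\rho>1$. Keep its type-$y$ descendants $d$ generations later, then theirs $d$ generations after that, and so on. This is a one-type Galton--Watson process with mean $M^d_{yy}>1$. It survives with positive probability, and its survival excludes local extinction.
\end{proof}

What is left concerns the sequence $(X,Y)$ alone.

\begin{lem}\label{lem:spine}
Under \eqref{A} or \eqref{B}, we have $\PP_y(S<\infty)=1$ for every $y\in\X$. If $M$ is positive recurrent and \eqref{B} fails, then $\sup_k\xi_k=\infty$ almost surely, for any law of $X_0$.
\end{lem}

\begin{proof}
Assume \eqref{A}. Invariance of $\pi$ gives $\pi_y\PP_y(X_{n-1}=z)\leq\pi_z$, so
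\[
\pi_y\sum_{n\geq1}\PP_y\big(Y_n>\rho^{n/2}\big)\ \leq\ \sum_{z}\pi_z\sum_{n\geq1}\PP_z\big(Y_1>\rho^{n/2}\big)\ \leq\ \frac2{\log\rho}\sum_z\pi_z\EE_z[\log_+Y_1].
\]
By \eqref{eq:step}, the last sum is $\rho^{-1}$ times the sum in \eqref{A}. By the Borel--Cantelli lemma, $\xi_n\leq\rho^{-n/2}$ eventually, and $S<\infty$.

For the other two claims, let $\tau_0<\tau_1<\cdots$ be the times at which $X$ visits $x$, and put
\[
B_j\ \coloneqq\ \rho^{\tau_j}\sum_{k=\tau_j+1}^{\tau_{j+1}}\xi_k,\qquad j\geq0.
\]
The $\tau_j$ are finite by recurrence, and $\tau_j\geq j$. By the strong Markov property, the $B_j$ are independent copies of the sum in \eqref{B}, for any law of $X_0$.

If \eqref{B} holds, the Borel--Cantelli lemma gives $B_j\leq\rho^{j/2}$ eventually. Therefore, almost surely,
\begin{equation}\label{eq:tail}
\sum_{k>\tau_j}\xi_k\ =\ \sum_{i\geq j}\rho^{-\tau_i}B_i\ =\ O(\rho^{-j/2}),
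\end{equation}
and in particular $S<\infty$.

If \eqref{B} fails, the second Borel--Cantelli lemma gives $\limsup_jj^{-1}\log_+B_j=\infty$ almost surely. Under positive recurrence, $\tau_j=O(j)$ by the law of large numbers. On the event $\{\sup_k\xi_k<\infty\}$, the bound $B_j\leq\rho^{\tau_j}\tau_{j+1}\sup_k\xi_k$ then gives $\log_+B_j=O(j)$. This event is therefore null.
\end{proof}

By Lemma~\ref{lem:spine}, Proposition~\ref{prop:suff} applies under \eqref{A} or \eqref{B}, and Proposition~\ref{prop:nec} applies when $M$ is positive recurrent and \eqref{B} fails. Theorem~\ref{thm:ks} is proved.\qed

\section{Proof of Theorem~\ref{thm:types}}\label{sec:types}

Let $\nu_n(y)\coloneqq\rho^{-n}Z_y(n)h_y$ be the weight of type $y$ in generation $n$, so that $\sum_y\nu_n(y)=W_n$.

\subsection{Proof of (i)}
By \eqref{eq:mto}, $\EE[\nu_n(y)]=W_0\,\PP(X_n=y)$. In the null recurrent case this tends to $0$, by Proposition~\ref{prop:pf} and dominated convergence over $X_0$.\qed

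\subsection{Proof of (ii)}
If $W=0$ almost surely, the norm in the statement is $W_n$, which tends to $0$ almost surely and has constant positive mean. Assume from now on that $\PP(W>0)>0$. By Theorem~\ref{thm:ks}, \eqref{B} holds for every $x$, and $\EE[W]=W_0$, so $(W_n)$ is uniformly integrable.

It is enough to prove that, for every $x\in\X$,
\begin{equation}\label{eq:goal}
\liminf_{N\to\infty}\nu_N(x)\ \geq\ \pi_xW\qquad\text{almost surely.}
\end{equation}
Indeed, since $\sum_x\pi_x=1$,
\[
\big\|\rho^{-N}Z(N)-W\tilde h\big\|_h\ =\ W_N-W+2\sum_x\big(\pi_xW-\nu_N(x)\big)_+ .
\]
Under \eqref{eq:goal}, this tends to $0$ almost surely by dominated convergence in $x$. It is bounded by the uniformly integrable sequence $W_N+W$, so it also tends to $0$ in $L^1$.

\subsubsection*{Badly behaved lines carry little weight}
Fix $x$, and for $n\geq1$ consider the spinal event
\[
G_n\ \coloneqq\ \big\{X_k=x\text{ for some }k\in[n,2n]\big\}\cap\Big\{\sum_{k>n}\xi_k\leq n^{-2}\Big\}.
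\]
Almost surely, $G_n$ holds for all large $n$. To see this, define $j$ by $\tau_j\leq n<\tau_{j+1}$. The law of large numbers gives $\tau_{j+1}/n\to1$ and $j/n\to1/\EE_x[T_1]>0$. So $\tau_{j+1}\leq2n$ eventually, and $\sum_{k>n}\xi_k$ decays exponentially in $n$ by \eqref{eq:tail}.

Write $\PP_{n,z}$ for the law of the spinal sequence started from $X_n=z$ at time $n$, still with $\xi_k=\rho^{-k}Y_k$. Put
\[
\psi_n(z)\coloneqq\PP_{n,z}(G_m\text{ fails for some }m\geq n),\qquad R_n\coloneqq\sum_z\nu_n(z)\psi_n(z).
\]
The Markov property gives $\sum_yp_{zy}\psi_{n+1}(y)\leq\psi_n(z)$. As $\EE[\nu_{n+1}(y)\mid\F_n]=\sum_z\nu_n(z)p_{zy}$, the sequence $(R_n)$ is a nonnegative supermartingale. By \eqref{eq:mto}, its mean is $W_0\,\PP(G_m\text{ fails for some }m\geq n)$, which tends to $0$. Hence $R_n\to0$ almost surely.

\subsubsection*{Pruning between generations $N/3$ and $N$}
For $N\geq3$, let $n=\lfloor N/3\rfloor$ and
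\[
U_N\ \coloneqq\ \sum_{|u|=N}w_u\ind_{\{x^u=x,\ s_u-s_{u_n}\leq n^{-2}\}}\ \leq\ \nu_N(x).
\]
Given $\F_n$, this is a sum of independent contributions, one for each individual $v$ of generation $n$. Apply Lemma~\ref{lem:pruning} to the family of $v$, with $K=\rho^nn^{-2}$. The contribution of $v$ is at most $\rho^{-n}$ times the variable $V_{N-n}$ of that family, so its conditional second moment is at most $n^{-2}w_v$. Adding variances and taking expectations,
\[
\EE\Big[\big(U_N-\EE[U_N\mid\F_n]\big)^2\Big]\ \leq\ n^{-2}W_0.
\]
This is summable in $N$, so $U_N-\EE[U_N\mid\F_n]\to0$ almost surely.

It remains to bound the conditional mean. Let $c_n\coloneqq\inf_{k\geq n}\PP_x(X_k=x)$, which tends to $\pi_x$ by Proposition~\ref{prop:pf}. Since $N-2n\geq n$, the strong Markov property at the first visit to $x$ in $[n,2n]$ gives
\[
\PP_{n,z}(X_N=x)\ \geq\ \big(1-\psi_n(z)\big)c_n\ \geq\ c_n-\psi_n(z).
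\]
Also, $\PP_{n,z}(\xi_{n+1}+\dots+\xi_N>n^{-2})\leq\psi_n(z)$. Applying \eqref{eq:mto} to each family, we get
\[
\EE[U_N\mid\F_n]\ =\ \sum_z\nu_n(z)\,\PP_{n,z}\big(X_N=x,\ \xi_{n+1}+\dots+\xi_N\leq n^{-2}\big)\ \geq\ c_nW_n-2R_n.
\]
The right side tends to $\pi_xW$ almost surely. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:types}.\qed

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem[A\"id\'ekon and Shi(2014)]{AS14}
E.~A\"id\'ekon and Z.~Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.}, 42:959--993, 2014.

\bibitem[Andr\'e and Duchamps(2025)]{AD25}
M.~Andr\'e and J.-J.~Duchamps. Sharp $L\log L$ condition for supercritical Galton--Watson processes with countable types. arXiv:2503.05575, 2025.

\bibitem[Asmussen and Hering(1976)]{AH76}
S.~Asmussen and H.~Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete}, 36:195--212, 1976.

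\bibitem[Athreya(2000)]{Ath00}
K.~B. Athreya. Change of measures for Markov chains and the $L\log L$ theorem for branching processes. \emph{Bernoulli}, 6:323--338, 2000.

\bibitem[Bansaye et~al.(2025)]{BBC25}
V.~Bansaye, T.~Berah and B.~Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324, 2025.

\bibitem[Berestycki(2017)]{Ber17}
N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.}, 22, no.~27, 2017.

\bibitem[Biggins and Kyprianou(2004)]{BK04}
J.~D. Biggins and A.~E. Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.}, 36:544--581, 2004.

\bibitem[Iyer(2026)]{Iye26}
T.~Iyer. Growth scales and uniform integrability of branching processes in varying environments. arXiv:2607.05332, 2026.

\bibitem[Kesten and Stigum(1966)]{KS66}
H.~Kesten and B.~P. Stigum. A limit theorem for multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37:1211--1223, 1966.

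\bibitem[Kitchens(1998)]{Kit98}
B.~P. Kitchens. \emph{Symbolic Dynamics: One-sided, Two-sided and Countable State Markov Shifts}. Springer, 1998.

\bibitem[Kurtz et~al.(1997)]{KLPP97}
T.~Kurtz, R.~Lyons, R.~Pemantle and Y.~Peres. A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and Modern Branching Processes}, pages 181--185. Springer, 1997.

\bibitem[Louidor and Saglietti(2020)]{LS20}
O.~Louidor and S.~Saglietti. A strong law of large numbers for super-critical branching Brownian motion with absorption. \emph{J. Stat. Phys.}, 181, 2020. arXiv:1708.08440.

\bibitem[Lyons(1997)]{Lyo97}
R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, pages 217--221. Springer, 1997.

\bibitem[Lyons et~al.(1995)]{LPP95}
R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, 23:1125--1138, 1995.

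\bibitem[Moy(1967)]{Moy67}
S.-T.~C. Moy. Extensions of a limit theorem of Everett, Ulam and Harris on multitype branching processes to a branching process with countably many types. \emph{Ann. Math. Statist.}, 38:992--999, 1967.

\bibitem[Olofsson(2009)]{Olo09}
P.~Olofsson. Size-biased branching population measures and the multi-type $x\log x$ condition. \emph{Bernoulli}, 15:1287--1304, 2009.

\bibitem[Vere-Jones(1967)]{VJ67}
D.~Vere-Jones. Ergodic properties of nonnegative matrices.~I. \emph{Pacific J. Math.}, 22:361--386, 1967.

\end{thebibliography}
\end{document}
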